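\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}
\usepackage[small,it]{caption}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Av}{\operatorname{Av}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Si}{\mathcal{S}}

\title{A Short Proof of Well-Quasi-Order for Permutation Graphs Omitting $P_5$ and a Clique}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Atminas, Brignall, Korpelainen, Lozin, and Vatter proved that the permutation class $\Av(24153,31524,\ell\cdots21)$ is well-quasi-ordered for every $\ell$, and hence that so are the permutation graphs omitting $P_5$ and $K_\ell$. We give a short proof whose only outside ingredient is Higman's lemma. It uses just one of the two patterns of length five, and shows that the larger class $\Av(31524,\ell\cdots21)$ is labelled well-quasi-ordered.
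\end{abstract}

\section{Introduction}

The induced subgraph order has infinite antichains, and they can survive severe restrictions: there is one among the graphs that omit both the path $P_5$ and the clique $K_4$. For permutation graphs the situation is different. Atminas, Brignall, Korpelainen, Lozin, and Vatter~\cite[Theorem 4.6]{abklv} showed that those omitting $P_5$ and $K_\ell$ are well-quasi-ordered, however large $\ell$ may be. In Section~\ref{sec-main} we give a short and elementary proof of a stronger statement.

First we fix terminology. A quasi-order is \emph{well-quasi-ordered (wqo)} if every infinite sequence $x_1,x_2,\dots$ in it has $x_i\le x_j$ for some $i<j$. The permutation $\pi$ \emph{contains} $\sigma$, written $\sigma\le\pi$, if some subsequence of $\pi$ has the same relative order as $\sigma$. Otherwise $\pi$ \emph{avoids} $\sigma$, and $\Av(B)$ denotes the class of permutations that avoid every member of $B$. An \emph{inversion} is a pair of entries that appear in decreasing order, and the \emph{permutation graph} $G_\pi$ has the entries of $\pi$ as its vertices and the inversions as its edges.

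If $\sigma\le\pi$ then $G_\sigma$ is an induced subgraph of $G_\pi$. Since $G_{24153}\cong G_{31524}\cong P_5$ and $G_{\ell\cdots21}\cong K_\ell$, the result for graphs follows once $\Av(24153,31524,\ell\cdots21)$ is known to be wqo, and this is what is proved in~\cite{abklv}. That proof places the simple permutations of the class in a monotone grid class, and then refines the gridding to a forest by propagating grid lines. Each of these steps uses a theorem of Gy\'arf\'as and Lehel~\cite{gl} on slicing rectangles. The conclusion then comes from a theorem of Albert, Ru\v{s}kuc, and Vatter~\cite{arv} on substitution closures of grid classes. Albert, Atminas, and Brignall~\cite{aab} later characterised the classes whose simple permutations are monotone griddable, which generalises the first step.

We keep from~\cite{abklv} the induction on $\ell$ and the attention to simple permutations, but we construct no gridding. We show instead that the left-to-right maxima of a simple permutation in the class are covered by boundedly many increasing sequences, each contiguous in position or in value. Deleting these sequences lowers $\ell$ by one, and Higman's lemma lets us record them as labels on the entries that remain. Section~\ref{sec-tools} supplies the facts about labels, Section~\ref{sec-main} proves the covering result and the theorem, and Section~\ref{sec-conclusion} compares the scope of the two proofs.

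\section{Structural Tools}\label{sec-tools}

Subsets, finite unions, and finite products of wqo sets are wqo. For a quasi-order $L$, let $L^*$ be the set of finite words over $L$, where $u_1\cdots u_m\le v_1\cdots v_n$ if there are indices $i_1<\cdots<i_m$ with $u_j\le v_{i_j}$ for all $j$.

\begin{theorem}[Higman~\cite{higman}]\label{thm-higman}
If $L$ is wqo then so is $L^*$.
\end{theorem}

An \emph{$L$-labelled} permutation has an element of $L$ attached to each entry. One such permutation is contained in another if it has an embedding that sends each entry to an entry with a greater or equal label. A set of permutations is \emph{labelled well-quasi-ordered (lwqo)} if its $L$-labelled members are wqo for every wqo set $L$. Taking $|L|=1$ shows that lwqo implies wqo, and Theorem~\ref{thm-higman} says that the class $\Av(21)$ of increasing permutations is lwqo. The notion goes back to Pouzet~\cite{pouzet}, and was developed for permutations by Brignall and Vatter~\cite{bv}.

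We picture the entries of $\pi$ as the points $(i,\pi(i))$, and inequalities between entries refer to their values. A \emph{vertical strip} is a set of entries with contiguous positions, and a \emph{horizontal strip} is a set of entries with contiguous values. Strips may be empty. For a set $\C$ of permutations, let $\C^+$ consist of the permutations that can be turned into a member of $\C$ by deleting an increasing strip of either kind.

When the strip lies at the edge of the plot, our first proposition is an instance of Brignall's work on juxtapositions~\cite{brignall}. It is also close to the theorem on one-point extensions in~\cite{bv}.

\begin{proposition}\label{prop-strip}
If $\C$ is lwqo then so is $\C^+$.
\end{proposition}

\begin{proof}
It suffices to treat each kind of strip separately. We take horizontal strips; for vertical ones, exchange the two coordinates.

Let $L$ be wqo, and let $\pi$ be an $L$-labelled permutation with an increasing horizontal strip whose deletion leaves $\pi'\in\C$. The entries of $\pi'$ divide the strip into possibly empty segments: one immediately to the left of each entry of $\pi'$, and a final one. The labels of each segment spell a word in $L^*$. Give each entry of $\pi'$ a new label consisting of its old label, the side of the strip on which it lies, and the word of its segment. These labels come from the wqo set $L\times\{\text{above},\text{below}\}\times L^*$, in which the two sides are incomparable. Encode $\pi$ by the relabelled $\pi'$ together with the word of the final segment. As $\C$ is lwqo, the set of codes is wqo.

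It remains to check that $\sigma\le\pi$ whenever the code of $\sigma$ is at most the code of $\pi$. Let $\varphi$ embed the relabelled $\sigma'$ in the relabelled $\pi'$. Extend $\varphi$ by embedding the segment of each entry $p$ in the segment of $\varphi(p)$, and the final segment in the final segment. The extension respects labels and left-to-right order. It respects the order of values within $\sigma'$ because $\varphi$ does, within the strip because both strips are increasing, and between $\sigma'$ and the strip because sides are preserved.
\end{proof}

An \emph{interval} is a nonempty set of entries that is both a vertical and a horizontal strip. A permutation is \emph{simple} if it has no intervals other than itself and its single entries. The \emph{inflation} $\sigma[\alpha_1,\dots,\alpha_m]$ is formed by replacing the $i$th entry of $\sigma$ by an interval with the pattern of the nonempty permutation $\alpha_i$, for each $i$. We write $\C[\U]$ for the set of inflations with $\sigma\in\C$ and all $\alpha_i\in\U$. The following observation is standard (see~\cite{bv} for stronger results).

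\begin{proposition}\label{prop-inflate}
If $\C$ and $\U$ are lwqo then so is $\C[\U]$.
\end{proposition}

\begin{proof}
Encode a labelled inflation $\sigma[\alpha_1,\dots,\alpha_m]$ by attaching the labelled permutation $\alpha_i$ to the $i$th entry of $\sigma$. The new labels are wqo because $\U$ is lwqo, so the codes are wqo because $\C$ is lwqo. An embedding of one code in another embeds the inflations, interval by interval.
\end{proof}

A nonempty permutation is \emph{sum indecomposable} if it is not an inflation of $12$. Every permutation is an inflation of an increasing permutation by sum indecomposable ones, called its \emph{sum components}.

We also use the fact, familiar from Albert and Atkinson~\cite{aa}, that a permutation $\pi$ of length at least two is an inflation of a simple permutation $\sigma$ of length at least two. Indeed, a shortest $\sigma$ of length at least two that inflates to $\pi$ must be simple, since otherwise we could contract one of its intervals.

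\section{Permutation Graphs Omitting $P_5$ and $K_\ell$}\label{sec-main}

Fix a simple permutation $\pi$ that avoids $31524$. Its \emph{left-to-right maxima}, the entries with no larger entry to their left, form an increasing sequence. We aim to cover them with few increasing strips, and we do so by repeatedly splitting this sequence into three parts.

Given left-to-right maxima $a\le a'$, let $[a,a']$ be the set of left-to-right maxima from $a$ to $a'$ inclusive. Let $V(a,a')$ and $H(a,a')$ be the smallest vertical and horizontal strips containing $[a,a']$. We single out four entries, shown in Figure~\ref{fig-split}:
\begin{itemize}
\item $d$ is the lowest entry of $V(a,a')$, and $b$ is the highest entry of $\pi$ lying weakly to the left of $d$;
\item $r$ is the rightmost entry of $H(a,a')$, and $c$ is the leftmost entry of $\pi$ lying weakly above $r$.
\end{itemize}
Both $b$ and $c$ are left-to-right maxima. Each is weakly above $a$ and weakly to the left of $a'$, so both belong to $[a,a']$. Let $M$ be the set of all entries of $\pi$ that lie above $b$ and to the left of $c$. Then
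\begin{equation}\label{eq-split}
[a,a']\subseteq[a,b]\cup M\cup[c,a'].
\end{equation}
By the choice of $b$ and $c$, every entry of $M$ lies to the right of $d$ and below $r$.

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.45]
\fill[black!10] (2.2,5.5) rectangle (6.5,9.8);
\draw[gray] (0,0)--(0,12.6) (8,0)--(8,12.6) (-0.6,4)--(12,4) (-0.6,12)--(12,12);
\draw[dashed] (1.1,5.5)--(6.5,5.5)--(6.5,10.9);
\draw[dotted] (2.2,0.6)--(2.2,9.8)--(11.4,9.8);
\draw[<->] (0,-0.5)--(8,-0.5) node[midway,below] {$V(a,a')$};
\draw[<->] (12.6,4)--(12.6,12) node[midway,right] {$H(a,a')$};
\node at (5.6,9.0) {$M$};
\fill (1.1,5.5) circle (0.17) node[above] {$b$};
\fill (2.2,0.6) circle (0.17) node[right] {$d$};
\fill (3.1,8.2) circle (0.17) node[above] {$u$};
\fill (4.3,2.3) circle (0.17) node[right] {$x$};
\fill (5.5,6.8) circle (0.17) node[above] {$v$};
\draw[fill=white] (0,4) circle (0.17) node[above left] {$a$};
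\draw[fill=white] (8,12) circle (0.17) node[above left] {$a'$};
\draw[fill=white] (6.5,10.9) circle (0.17) node[left] {$c$};
\draw[fill=white] (11.4,9.8) circle (0.17) node[below] {$r$};
\end{tikzpicture}
\caption{The splitting of $[a,a']$. The solid points form the copy of $31524$ used to prove statement~(i) in the proof of Proposition~\ref{prop-middle}.}
\label{fig-split}
\end{figure}

The next proof is the only place where we use either simplicity or the pattern $31524$. The way this pattern arises, from an inversion separated from below, is taken from~\cite[Proposition 4.3]{abklv}, and the argument with sum components also appears in~\cite[Section 3]{aab}.

\begin{proposition}\label{prop-middle}
The set $M$ is the union of at most two increasing strips.
\end{proposition}

\begin{proof}
We begin by excluding two configurations.
\begin{enumerate}
\item[(i)] \emph{If $x\notin M$ lies between two entries of $M$ in position, then there are no entries $u\in M$ to the left of $x$ and $v$ to the right of $x$ with $b<v<u$.}

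Such an $x$ lies to the right of $d$ and to the left of $c$. Hence it belongs to $V(a,a')$, so $d<x$. Also $x<b$, because $x\notin M$ and $x\ne b$. In particular $b\ne d$, and so $b\,d\,u\,x\,v$ would be a copy of $31524$.

\item[(ii)] \emph{If $y\notin M$ lies between two entries of $M$ in value, then there are no entries $u,v\in M$ with $u$ to the left of $v$ and $v<y<u$.}

Such a $y$ lies above $b$ and below $r$. Hence it belongs to $H(a,a')$, so it is to the left of $r$. It is also to the right of $c$, because $y\notin M$ and $y\ne c$. In particular $c\ne r$, and so $u\,v\,c\,y\,r$ would be a copy of $31524$.
\end{enumerate}

Now suppose that $M$ is not increasing, so that it has a sum component $C$ with at least two entries. As $\pi$ is simple and $b\notin C$, the set $C$ is not an interval of $\pi$. Thus some entry $z\notin C$ lies between two entries of $C$ in position or in value. No other component of $M$ contains such an entry, so $z\notin M$. Since $C$ is sum indecomposable, the vertical or horizontal line through $z$ that divides $C$ must pass between the two entries of an inversion of $C$. This contradicts (i) or (ii). Therefore $M$ is increasing.

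If $M$ is a vertical strip we are done. Otherwise, let $x$ be the rightmost entry outside $M$ that lies between two entries of $M$ in position. The part of $M$ to the right of $x$ is a vertical strip. We claim that the part to the left of $x$ is a horizontal strip. If not, then some entry $v$ outside this part lies between two of its entries in value; call the higher one $u$. As $M$ is increasing, $v\notin M$. But $v>b$, so $v$ lies weakly to the right of $c$, and hence to the right of $x$. This contradicts~(i).
\end{proof}

The other two parts in~\eqref{eq-split} are handled by induction.

\begin{proposition}\label{prop-cover}
The left-to-right maxima of a simple permutation $\pi\in\Av(31524,\ell\cdots21)$ can be covered by at most $4^{\ell-1}$ increasing strips.
\end{proposition}

\begin{proof}
Write $\omega(X)$ for the length of a longest decreasing sequence in a set $X$ of entries. Define the \emph{weight} of $[a,a']$ to be
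\[
w=\omega(V(a,a'))+\omega(H(a,a')),
\]
so that $2\le w\le 2(\ell-1)$. We show by induction on $w$ that $2^w-2$ increasing strips suffice to cover $[a,a']$. The proposition is the case where $a$ is the first entry of $\pi$ and $a'$ is the greatest.

If $V(a,a')$ or $H(a,a')$ is increasing then one strip suffices, so assume that neither is. We claim that
\[
\omega(V(a,b))<\omega(V(a,a')).
\]
If $d=a$ then $b=a$, and the left side equals $1$. Otherwise $d<a\le b$, so $d$ lies below and to the right of all of $V(a,b)$, and it extends every decreasing sequence there. This proves the claim. Since $H(a,b)\subseteq H(a,a')$, the weight of $[a,b]$ is less than $w$.

The same holds for $[c,a']$. If $r=a'$ then $c=a'$, and otherwise $r$ lies below and to the right of all of $H(c,a')$. In either case $\omega(H(c,a'))<\omega(H(a,a'))$, while $V(c,a')\subseteq V(a,a')$.

By~\eqref{eq-split} and Proposition~\ref{prop-middle}, we can therefore cover $[a,a']$ with at most
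\[
(2^{w-1}-2)+2+(2^{w-1}-2)=2^w-2
\]
increasing strips.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm-main}
The class $\Av(31524,\ell\cdots21)$ is lwqo for every $\ell$. In particular, its subclass $\Av(24153,31524,\ell\cdots21)$ is wqo, and so are the permutation graphs omitting $P_5$ and $K_\ell$.
\end{theorem}

\begin{proof}
Write $\C_\ell=\Av(31524,\ell\cdots21)$. The class $\C_1$ contains only the empty permutation, so let $\ell\ge2$ and assume that $\C_{\ell-1}$ is lwqo.

Let $\Si$ be the set of simple permutations in $\C_\ell$. Given $\pi\in\Si$, delete the strips of Proposition~\ref{prop-cover} one at a time. What is left of each strip when its turn comes is still an increasing strip. Every entry that survives has a larger entry to its left in $\pi$, so the survivors form a member of $\C_{\ell-1}$. Thus $\Si$ lies in the set obtained from $\C_{\ell-1}$ by applying the operation $\C\mapsto\C^+$ a total of $4^{\ell-1}$ times. By Proposition~\ref{prop-strip}, $\Si$ is lwqo.

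Next let $\pi\in\C_\ell$ be sum indecomposable of length at least two, and write $\pi=\sigma[\alpha_1,\dots,\alpha_m]$ with $\sigma\in\Si$ and $m\ge2$. Then $\sigma$ is also sum indecomposable, so each of its entries belongs to an inversion. Every decreasing sequence in an $\alpha_i$ therefore extends to a longer one in $\pi$, which shows that $\alpha_i\in\C_{\ell-1}$. Hence the sum indecomposable members of $\C_\ell$ all lie in $\U=\{1\}\cup\Si[\C_{\ell-1}]$, and so $\C_\ell\subseteq\Av(21)[\U]$. Two applications of Proposition~\ref{prop-inflate} show that $\C_\ell$ is lwqo.

Finally, a permutation graph omitting $P_5$ and $K_\ell$ is $G_\pi$ for some $\pi\in\C_\ell$, and the map $\pi\mapsto G_\pi$ preserves order.
\end{proof}

\section{Concluding Remarks}\label{sec-conclusion}

Taking inverses in Theorem~\ref{thm-main} shows that $\Av(24153,\ell\cdots21)$ is lwqo as well, so either of the two permutations with graph $P_5$ suffices alone. For the class that avoids both, lwqo also follows by combining the gridding of~\cite{abklv} with the results of~\cite{bv}. No monotone gridding of the simple permutations is available in our larger class once $\ell\ge4$. To see this, consider
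\[
2,\ 2n+1,\ 1,\quad 4,\ 2n+2,\ 3,\quad\dots,\quad 2n,\ 3n,\ 2n-1.
\]
The $n$ largest entries increase and the others avoid $312$ and $321$, so this permutation avoids $31524$ and $4321$. For $n\ge2$ it is simple, being one of the parallel sawtooth alternations of~\cite{aab}. It has $n$ sum components equal to $21$ among its $2n$ smallest entries, so these permutations do not lie in any one monotone grid class.

On the other hand, the gridding in~\cite{abklv} carries information that our argument does not seek. It is used there to show that all subclasses of $\Av(24153,31524,\ell\cdots21)$ have rational generating functions, and we have not reproved that consequence.

The pattern $31524$ in Theorem~\ref{thm-main} cannot be replaced by a permutation with graph $P_6$, because the permutation graphs omitting $P_6$ and $K_6$ are not wqo~\cite[Proposition 5.1]{abklv}. Our argument does not decide the three cases left open in~\cite{abklv}, namely $\{P_6,K_4\}$, $\{P_6,K_5\}$, and $\{P_7,K_4\}$.

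\begin{thebibliography}{9}

\bibitem{aa}
M.~H. Albert and M.~D. Atkinson.
Simple permutations and pattern restricted permutations.
\emph{Discrete Math.} 300 (2005), 1--15.

\bibitem{aab}
M.~H. Albert, A.~Atminas, and R.~Brignall.
Characterising inflations of monotone grid classes of permutations.
arXiv:1702.04269.

\bibitem{arv}
M.~H. Albert, N.~Ru\v{s}kuc, and V.~Vatter.
Inflations of geometric grid classes of permutations.
\emph{Israel J. Math.} 205 (2015), 73--108.

\bibitem{abklv}
A.~Atminas, R.~Brignall, N.~Korpelainen, V.~Lozin, and V.~Vatter.
Well-quasi-order for permutation graphs omitting a path and a clique.
\emph{Electron. J. Combin.} 22(2) (2015), \#P2.20. arXiv:1312.5907.

\bibitem{brignall}
R.~Brignall.
Labelled well-quasi-order in juxtapositions of permutation classes.
arXiv:2312.11738.

\bibitem{bv}
R.~Brignall and V.~Vatter.
Labelled well-quasi-order for permutation classes.
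arXiv:2103.08243.

\bibitem{gl}
A.~Gy\'arf\'as and J.~Lehel.
A Helly-type problem in trees.
In \emph{Combinatorial Theory and its Applications, II}, North-Holland, 1970, 571--584.

\bibitem{higman}
G.~Higman.
Ordering by divisibility in abstract algebras.
\emph{Proc. London Math. Soc. (3)} 2 (1952), 326--336.

\bibitem{pouzet}
M.~Pouzet.
Un bel ordre d'abritement et ses rapports avec les bornes d'une multirelation.
\emph{C. R. Acad. Sci. Paris S\'er. A-B} 274 (1972), A1677--A1680.

\end{thebibliography}

\end{document}
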